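\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}'}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt}

\title{\textbf{The Alon--Kim Bound for List Edge-Coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Qiao, Lu, and Song proved the Alon--Kim conjecture: a $k$-uniform multihypergraph of maximum degree $\Delta$ whose edges pairwise share at most $t$ vertices has chromatic index at most $(t-1+\frac1t+o(1))\Delta$. For all $k\ge t\ge2$ and large $\Delta$, we show that even the list chromatic index is at most $(t-1+\frac1t)\Delta+\Delta^{1-\alpha}$, where $\alpha=\alpha(k,t)>0$. We also determine when the error term can be deleted. This is possible if and only if $k<2t$ or there is no projective plane of order $t-1$. The proof uses a local exchange process for matchings, the nibble, and absorption.
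\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Hypergraphs are finite and may have parallel edges. The \emph{rank} of a hypergraph $H$ is its largest edge size, and $H$ is \emph{$t$-simple} if no two distinct edges share more than $t$ vertices. We write $\chi'(H)$ for the chromatic index. The \emph{list chromatic index} $\ch(H)\ge\chi'(H)$ is the least $q$ such that, whenever each edge $e$ has a list $L(e)$ of $q$ colors, the edges can be colored from their lists so that every color class is a matching.

Throughout, $t\ge2$ and
\[
 n=t^2-t+1,\qquad C=t-1+\frac1t=\frac nt .
\]
A \emph{plane} $\Pi$ in $H$ is a projective plane of order $t-1$ whose point set $V(\Pi)$ lies in $V(H)$. Its lines need not be edges, and for $t=2$ it is a triangle. A plane has $n$ points and $n$ lines, with $t$ points on each line and $t$ lines through each point. A set \emph{blocks} $\Pi$ if it meets every line. We use the standard fact that such a set contains at least $t$ points of $\Pi$, and that these points form a line if there are exactly $t$. Let $\pi_H(\Pi)$ be the number of edges containing a line of $\Pi$, and let $\pi(H)$ be the maximum of $\pi_H(\Pi)$, or $0$ if there is no plane. Counting incidences gives $\pi(H)\le C\Delta$ when $H$ has maximum degree at most $\Delta$.

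A \emph{weighting} $z$ gives each edge a nonnegative weight. We write $z(F)$ for the total weight of a family $F$ of edges, and $d_z(U)$ for the total weight of the edges containing a vertex set $U$. It is a \emph{fractional matching} if $d_z(v)\le1$ for every vertex $v$. Let $\pi_z(\Pi)$ be the total weight of the edges containing a line of $\Pi$, and put
\[
 s_z(\Pi)=\sum_{v\in V(\Pi)}d_z(v)-t\,\pi_z(\Pi).
\]
For a member $a$ of a set family, $N[a]$ consists of the members that meet $a$, including $a$. Unless stated otherwise, asymptotic notation refers to $\Delta\to\infty$ with $k$ and $t$ fixed.

\subsection{Background and main results}

Shannon's theorem bounds the chromatic index of a multigraph by $\frac32\Delta$. Borodin, Kostochka, and Woodall extended it to lists.

\begin{theorem}[\cite{BKW}]\label{thm:bkw}
Every multigraph $G$ of maximum degree $\Delta$ has $\ch(G)\le\frac32\Delta$.
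\end{theorem}

For $1$-simple hypergraphs of bounded rank, Kahn~\cite{Kahn} proved that $\ch(H)\le(1+o(1))\Delta$, and Molloy and Reed~\cite{MR00} saved a power of $\Delta$ in the error term. F\"uredi, Kahn, and Seymour~\cite{FKS} showed that $t$-uniform hypergraphs have fractional chromatic index at most $C\Delta$. In 1997, Alon and Kim~\cite{AK} proved that an intersecting $k$-uniform, $t$-simple hypergraph of large maximum degree has at most $C\Delta$ edges. Equality is attained when $t$ divides $\Delta$ and a projective plane of order $t-1$ exists. They conjectured the corresponding asymptotic bound for $\chi'$. After progress by Frederickson, Hao, and Kelly~\cite{FHK}, the conjecture was settled by Qiao, Lu, and Song.

\begin{theorem}[\cite{QLS}]\label{thm:qls}
For fixed $k\ge t$, every $k$-uniform, $t$-simple hypergraph $H$ of maximum degree $\Delta$ has $\chi'(H)\le(C+o(1))\Delta$.
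\end{theorem}

The proof in~\cite{QLS} gives disjoint palettes to different subhypergraphs, so it does not apply to lists. Our first result extends Theorem~\ref{thm:qls} to lists and saves a power of $\Delta$. It also shows that nearly $C\Delta$ colors are needed only if $H$ contains a nearly extremal plane.

\begin{theorem}\label{thm:power}
For every $t\ge2$ there is $\eta_0>0$ with the following property. For every $k\ge t$ there are $\alpha>0$ and $\Delta_0$ such that, if $\Delta\ge\Delta_0$, then every $t$-simple hypergraph $H$ of rank at most $k$ and maximum degree at most $\Delta$ satisfies
\[
 \ch(H)\le(1-\eta_0)C\Delta+\eta_0\,\pi(H)+\Delta^{1-\alpha}\le C\Delta+\Delta^{1-\alpha}.
\]
\end{theorem}

In particular, the coefficient $C$ is optimal only if a projective plane of order $t-1$ exists. Our second result finds all pairs $(k,t)$ for which the exact analogue of Theorem~\ref{thm:bkw} holds at large degree.

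\begin{theorem}\label{thm:exact}
For integers $k\ge t\ge2$, the following are equivalent.
\begin{enumerate}
\item For all sufficiently large $\Delta$, every $t$-simple hypergraph $H$ of rank at most $k$ and maximum degree at most $\Delta$ satisfies
\[
 \ch(H)\le\Bigl(t-1+\frac1t\Bigr)\Delta .
\]
\item For all sufficiently large $\Delta$, every $k$-uniform, $t$-simple hypergraph $H$ of maximum degree $\Delta$ satisfies $\chi'(H)\le(t-1+\frac1t)\Delta$.
\item Either $k<2t$, or there is no projective plane of order $t-1$.
\end{enumerate}
\end{theorem}

We do not determine the true order of the error term when (iii) fails.

\subsection{Overview of the proof}

The argument has three parts.
\begin{enumerate}
\item For sets of size at most $t$, we construct one local random matching with prescribed marginals. The construction in~\cite{QLS} attains its marginals approximately, and only on average over several matchings. Ours uses an exchange process modeled on the proof of the fractional form of Reed's conjecture~\cite[Chapter~21]{MR02}. The process beats $C$ away from nearly extremal planes, and those planes are inserted afterwards.
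\item We split edges into parts and apply the nibble. This gives a general matching theorem, which implies Theorem~\ref{thm:power}. The splitting by codegree levels, the extra proposals of parts, and the division by joint selection probabilities are taken from~\cite{QLS}, as is the truncated sampling used in (i).
\item For $k<2t$, we defer a few edges of each nearly extremal plane and color them last by Hall's theorem. Some deferred edges are first forced to take colors that are not common to the lists of their plane. An exact count then shows that enough common colors remain.
\end{enumerate}

Section~\ref{s:aux} collects the tools, and Section~\ref{s:local} carries out (i). Sections~\ref{s:nibble}--\ref{s:power} carry out (ii), and Section~\ref{s:exact} proves Theorem~\ref{thm:exact}. No result of~\cite{QLS} is assumed.

\section{Auxiliary Lemmas}\label{s:aux}

We use Hall's theorem, Chernoff's bound, and the bounded differences inequality without further comment.

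\begin{lemma}[Local lemma; see \cite{MR02}]\label{lem:lll}
Let finitely many events be determined by independent variables. Suppose that, for each event, the events sharing a variable with it, itself included, have total probability at most $\frac14$. Then with positive probability none of the events occurs.
\end{lemma}

A family of events is \emph{negligible} if each event has probability at most $\exp(-\Delta^{\Omega(1)})$ and depends on $\Delta^{O(1)}$ variables, and each variable affects $\Delta^{O(1)}$ events. By Lemma~\ref{lem:lll}, a bounded number of negligible families can be avoided simultaneously. When events are indexed by colors, we only use colors in the lists of the edges concerned.

\begin{lemma}[\cite{BLM}]\label{lem:blm}
Let $W$ be a function of independent variables $\omega=(\omega_i)$, and let $W^{(i)}$ be its value after $\omega_i$ is resampled. If $\sum_i\EE((W-W^{(i)})^2\mid\omega)\le V$ for every $\omega$, then $\PP(|W-\EE W|>u)\le2\exp(-u^2/(4V))$ for all $u>0$.
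\end{lemma}

\begin{theorem}[\cite{Furedi}]\label{thm:furedi}
Let $t\ge3$. If an intersecting family of distinct $t$-sets has a fractional matching of total weight greater than $t-1$, then it is the set of lines of a projective plane of order $t-1$.
\end{theorem}

\begin{theorem}[\cite{Edmonds}]\label{thm:edmonds}
A fractional matching of a graph is a convex combination of matchings if every vertex set $U$ of odd size spans weight at most $(|U|-1)/2$.
\end{theorem}

\begin{lemma}\label{lem:plane}
Let $x$ be a fractional matching on the lines of a plane $\Pi$, of total weight $C-\gamma$. Then $\sum_{v\in V(\Pi)}(1-d_x(v))=t\gamma$, and $x_\ell\ge\frac1t-\gamma$ for every line $\ell$.
\end{lemma}

\begin{proof}
The identity counts incidences. It gives $C-\gamma+(t-1)x_\ell=\sum_{v\in\ell}d_x(v)\ge t-t\gamma$.
\end{proof}

\begin{definition}\label{def:local}
Let $\cA$ be a family of sets of bounded size, with at most $K$ independent random inputs attached to each member. Let $\cF\subseteq\cA$ be a function of the inputs. Its members may carry marks, and $\cF(v)$ denotes the members containing $v$, with their marks. We call $\cF$ \emph{$K$-local} if the following hold for every outcome.
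\begin{enumerate}
\item $|\cF(v)|\le K$, and $\cF(v)$ depends only on inputs attached to sets reachable from $v$ by a chain of at most $K$ intersecting members of $\cA$.
\item Changing one input changes $\cF(v)$ for at most $K$ vertices $v$.
\item For each $v$ we have $\sum_ip_i\le K$, where $p_i$ is the probability, given the outcome, that resampling input $i$ changes $\cF(v)$.
\end{enumerate}
We say \emph{local} when $K$ is bounded in terms of the fixed parameters.
\end{definition}

A fixed family of bounded degree is local. So is the union of two local families, with marks recording the origin of each member. A \emph{local rule} gives each member of $\cF$ a new uniform random variable. It then decides whether to retain $a\in\cF$ from the members, marks, and variables within bounded distance of $a$ in the intersection graph of $\cF$. The rule may depend on $a$ and on constants computed in advance.

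\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $N_a$, $a\in\cA$, be independent nonnegative integer variables with $\sum_{a\ni v}\EE N_a\le K$ for all $v$, where $K$ is fixed. The sets $a$ with $N_a>0$ and $\sum_{b\ni v}N_b\le K$ for all $v\in a$, marked by $N_a$, form a local family.
\item A local rule applied to a local family gives a local family.
\item Let $W$ be a function of a local family, and suppose that $|W(\cF)-W(\cF')|$ is at most the sum of $h_v$ over the vertices with $\cF(v)\ne\cF'(v)$. Then
\[
 \PP(|W-\EE W|>u)\le2\exp\Bigl(-\Omega\Bigl(u^2\Big/\sum h_v^2\Bigr)\Bigr).
\]
The same holds with coefficients $h_a$ summed over $a\in\cF\mathbin\triangle\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first condition of Definition~\ref{def:local} is clear. Changing $N_b$ affects only $b$ and the old and new members meeting $b$, which gives the second. Call a vertex crowded if more than $K+1$ sets through it have $N_a>0$. No member contains a crowded vertex, before or after a single change. If $v$ is not crowded and changing $N_b$ changes $\cF(v)$, then $b$ contains $v$ or an uncrowded vertex of a set $a\ni v$ with $N_a>0$. There are boundedly many such vertices. At each of them, at most $K+1$ variables are positive, and the others become positive with total probability at most $K$. This gives the third condition.

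(ii) Adding the new variables to the marks preserves locality. The output at $v$ then changes only if $\cF(u)$ changes for some $u$ within bounded distance of $v$ in the original $\cF$. Such balls have bounded size.

(iii) A resampling affects boundedly many indices, and each index is affected with total probability at most $K$. By Cauchy--Schwarz, Lemma~\ref{lem:blm} applies with $V=O(\sum h^2)$.
\end{proof}

\section{Constructing local random matchings}\label{s:local}

In this section, $\cA$ is a family of distinct nonempty sets of size at most $t$.

\begin{definition}
A plane is \emph{thick} for a weighting $z$ if $d_z(\ell)\ge\frac1{2n}$ for each of its lines. The weighting is \emph{$\eta$-admissible} if $d_z(v)\le(1+\eta)/C$ for every vertex, and every thick plane satisfies
\begin{equation}\label{eq:adm}
 \pi_z(\Pi)+\min\Bigl\{\frac{(1-\eta)s_z(\Pi)}t,\ \frac{s_z(\Pi)^2}\eta\Bigr\}\le1 .
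\end{equation}
\end{definition}

\begin{proposition}\label{prop:local}
There are $0<\eta<\frac14$ and $K$, depending only on $t$, such that for every $\eta$-admissible weighting $z$ of $\cA$ there is a $K$-local random matching $M$ with $\PP(a\in M)=z_a$ for all $a\in\cA$.
\end{proposition}

\subsection{Matchings in one neighborhood}

\begin{lemma}\label{lem:nbhd}
For $t\ge3$ and $\gamma>0$ there is $C_1\in(\frac t2,C)$ with the following property. Let $x$ be a positive fractional matching on $\cA$ with $\pi_x(\Pi)\le C-\gamma$ for every plane. Then for each $m\in\cA$ there is a random matching $Q_m\subseteq N[m]$ with
\[
 \PP(a\in Q_m)=\frac{x_a}{2C_1-x(N[a])}\qquad(a\in N[m]).
\]
\end{lemma}

\begin{proof}
Adding private vertices, we may assume that all sets have size $t$. Put $\kappa=1-\frac1t$, $\lambda=2C-t=C-\kappa$, and $y_a=x_a/(2C-x(N[a]))$. Weights and degrees below refer to $y$.

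\smallskip\emph{One vertex.}
Let $F$ be a family of members through a vertex $v$, of weight $f>0$. For $u\ne v$, let $f_u$ be the degree of $u$ in $F$. Put
\[
 R=\sum_{u\ne v}f_u^2=\sum_{a,b\in F}y_ay_b(|a\cap b|-1).
\]
Since $\sum_bx_b|a\cap b|\le t$, each $a\in F$ satisfies
\begin{equation}\label{eq:xy}
 x_a\ge y_a\Bigl(\lambda+\sum_{b\in F}x_b(|a\cap b|-1)\Bigr).
\end{equation}
Multiply by $y_a/x_a$ and sum over $F$. We have $\sum_{a\in F}y_a^2/x_a\ge f^2$ because $x(F)\le1$, and $y_a^2x_b/x_a+y_b^2x_a/x_b\ge2y_ay_b$. Hence
\begin{equation}\label{eq:vertex}
 \lambda f^2+R\le f .
\end{equation}

Suppose now that $F$ lies in a family $J$ with all degrees at most $d$. Let $G\subseteq J$, of weight $g$, consist of sets that avoid $v$ and meet every member of $F$. The degree $g_u$ of $u$ in $G$ is at most $d-f_u$, and $S=\sum_uf_ug_u\ge fg$. Therefore
\[
 fg\le S\le(t-1)df-R,\qquad
 f^2g^2\le S^2\le R\sum_ug_u(d-f_u)\le Rg(td-f).
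\]
The second chain gives $R\ge f^2g/(td-f)$. Substituting this in the first chain and in~\eqref{eq:vertex} yields
\begin{equation}\label{eq:cross}
 g\le(td-f)\min\{\kappa,\ 1/f-\lambda\}.
\end{equation}

\smallskip\emph{Two families.}
Let $I\subseteq J\subseteq N[m]$, where each member of $I$ meets each member of $J$. We claim that
\begin{equation}\label{eq:two}
 y(I)+y(J)\le2-\tau
\end{equation}
for some small $\tau=\tau(t,\gamma)>0$. All degrees are at most $1/\lambda$ by~\eqref{eq:vertex}, so $y(J)\le t/\lambda\le\frac95$. We may thus assume that $I\ne\emptyset$. Let $f\le d$ be the maximum degrees of $I$ and $J$. Applying~\eqref{eq:cross} at vertices attaining them gives
\begin{align*}
 y(J)&\le d+(td-f)\min\{\kappa,1/f-\lambda\},\\
 y(I)&\le f+(t-1)\min\{\kappa d,1-\lambda d\}.
\end{align*}
Put $h(d)=(t+\frac1t)d+(t-1)\min\{\kappa d,1-\lambda d\}$. Adding the two bounds, we obtain
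\begin{equation}\label{eq:sum}
 y(I)+y(J)\le h(d)-\frac{d-f}t-(td-f)\max\{C-1/f,0\}.
\end{equation}
For $d\le1/C$ we have $h(d)=2Cd$. For $d\ge1/C$ the slope of $h$ is $t+\frac1t-(t-1)\lambda$, which is nonpositive for $t\ge3$. Thus $h\le2$.

If~\eqref{eq:two} fails, then~\eqref{eq:sum} forces both $d$ and $f$ to equal $1/C+O(\tau)$. Hence $y(J)\le1+O(\tau)$ and $y(I)\ge1-O(\tau)$. For small $\tau$, the fractional matching $y/f$ on $I$ has weight greater than $t-1$. By Theorem~\ref{thm:furedi}, $I$ is a plane, and it contains no private vertex. By~\eqref{eq:xy}, $y_a\le\psi(x_a)$ for the increasing concave function $\psi(u)=u/(\lambda+(t-1)u)$. So
\[
 y(I)\le n\,\psi\Bigl(\frac{C-\gamma}n\Bigr)<n\,\psi\Bigl(\frac1t\Bigr)=1,
\]
a contradiction for small $\tau$. This proves~\eqref{eq:two}.

\smallskip\emph{Duality.}
Let $w\ge0$ give total value at most $1$ to every matching in $N[m]$. For $0<u<\frac12$, the subfamilies $I_u=\{a:w_a>1-u\}$ and $J_u=\{a:w_a\ge u\}$ of $N[m]$ satisfy the hypothesis of~\eqref{eq:two}. Thus
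\[
 \sum_{a\in N[m]}w_ay_a=\int_0^{1/2}\bigl(y(I_u)+y(J_u)\bigr)\,du\le1-\tau/2 .
\]
By linear programming duality, every nonnegative vector on $N[m]$ bounded by $y/(1-\tau/2)$ is a convex combination of matchings. Since $2C-x(N[a])\ge\lambda>1$, we can take $C_1=C-\tau/4$.
\end{proof}

\subsection{Weights bounded away from planes}

\begin{lemma}\label{lem:away}
For $t\ge2$ and $\gamma>0$ there are $0<C_2<C$ and $K$ with the following property. If $x$ is a fractional matching on $\cA$ with $\pi_x(\Pi)\le C-\gamma$ for every plane, then some $K$-local random matching $M$ satisfies $\PP(a\in M)\ge x_a/C_2$ and $\PP(a,b\in M)\le Kx_ax_b$ for all distinct $a,b$.
\end{lemma}

\begin{proof}
For $t\ge3$, take $C_1$ from Lemma~\ref{lem:nbhd} with $\gamma/2$. For $t=2$, put $C_1=\max\{\frac54,C-\frac\gamma2\}$. Fix $\eps>0$ with $C_2:=C_1/(1-4\eps)\in(0,C)$, and then a large integer $D$.

Round each $Dx_a$ independently to an adjacent integer $N_a$ with mean $Dx_a$. Let $\cF$ consist of the sets $a$ with $N_a>0$ and $\sum_{b\ni v}N_b\le(1+\eps)D$ for all $v\in a$. It is local by Lemma~\ref{lem:local}(i). Put $x'_a=N_a/((1+\eps)D)$ on $\cF$, and $x'_a=0$ elsewhere. Then $x'$ is a fractional matching, and $\pi_{x'}(\Pi)\le C-\gamma+n/D\le C-\gamma/2$ for every plane. Given $N_a$, the sum at a vertex of $a$ has mean at most $D+1$ and variance at most $D$. Chebyshev's inequality therefore gives $\EE x'_a\ge(1-2\eps)x_a$.

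We obtain $M\subseteq\cF$ by a local rule, so $\PP(a,b\in M)\le D^2x_ax_b$. The rule starts with $M=\emptyset$ and runs for a bounded number of rounds.

\smallskip\emph{The case $t\ge3$.}
Condition on $x'$ and work in $\cF$. Put $p=x'/C_1$ and $y_a=p_a/(2-p(N[a]))$. These are the marginals in Lemma~\ref{lem:nbhd}; we choose the law of $Q_m$ as a function of $y$ on $N[m]$. Since $x'(N[a])\le t-(t-1)x'_a$, we have $y_a\le\frac12$.

In each round, select each member independently with a small probability $\theta$. A selected member \emph{acts} if no other member within distance three is selected. An acting $m\in M$ is replaced by those members of a fresh copy of $Q_m$ that meet no member of $M\setminus\{m\}$. An acting set that meets no member of $M$ is inserted. The result $M'$ is a matching.

Suppose that $u_a:=\PP(a\in M)\le p_a$ for all $a$, and put $Z=|M\cap N[a]|$. Then
\[
 y_a\PP(Z=1)+\PP(Z=0)\ge y_a(2-\EE Z)\ge y_a(2-p(N[a]))=p_a .
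\]
The set $a$ belongs to $M'$ in each of three disjoint cases: it lies in $M$ and does not act; or $M\cap N[a]=\{m\}$, $m$ acts, and $a\in Q_m$; or $Z=0$ and $a$ acts. Hence
\[
 \PP(a\in M')\ge(1-\theta)u_a+\theta p_a-O_{t,D}(\theta^2).
\]
If this probability exceeds $p_a$, reduce it to $p_a$ by an independent deletion. By induction on the round, the deletion probability depends only on $x'$ within bounded distance of $a$, so the rule is local. After $T$ rounds, $p_a-u_a\le(1-\theta)^T+O_{t,D}(\theta)$. Since $p_a\ge1/(2CD)$, suitable constants $\theta,T$ give $u_a\ge(1-\eps)p_a$. Now average over $x'$.

\smallskip\emph{The case $t=2$.}
Adding private vertices to singletons, regard $\cF$ as a graph. An odd set $U$ with $|U|\ge5$ spans weight at most $|U|/2\le\frac54(|U|-1)/2$, and a triple spans weight at most $C-\gamma/2$. By Theorem~\ref{thm:edmonds}, for every $w\ge0$ some matching $N\subseteq\cF$ has $w(N)\ge w\cdot x'/C_1$.

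Let $r=\lceil1/\eps\rceil$. A \emph{switch} for $M$ is an alternating path or cycle $P\subseteq\cF$ with at most $10r$ edges such that $M\mathbin\triangle P$ is a matching. In each component of $M\mathbin\triangle N$ with at least $r$ edges of $N$, divide these edges into consecutive blocks of between $r$ and $2r$ edges. Delete the lightest edge of each block from $N$. All components are now switches, so
\begin{equation}\label{eq:switch}
 \sum_{\text{switches }P}\max\{w(P\setminus M)-w(P\cap M),0\}\ge(1-\eps)\frac{w\cdot x'}{C_1}-w(M).
\end{equation}

In each round, let every path or cycle of $\cF$ with at most $10r$ edges act with the same constant probability $\theta>0$, so that acting ones are vertex-disjoint. This can be done by taking local minima of random labels and thinning. Perform an acting switch $P$ with probability $f(P\setminus M,P\cap M)$, where $f$ is a function fixed in advance for this round.

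Let $u,u'$ be the unconditional marginal vectors before and after the round, and put $p=(1-3\eps)x/C_1$. The vector $u'-u$ is linear in $f$, so it ranges over a compact convex set. For each $w\ge0$, let $f$ be the indicator of positive $w$-gain. Then~\eqref{eq:switch} gives $w\cdot(u'-u)\ge\theta w\cdot(p-u)$. By separation, some $f$ gives $u'-u\ge\theta(p-u)$ in every coordinate. After boundedly many rounds, $u\ge(1-\eps)p$.
\end{proof}

\subsection{Inserting the planes}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $C_2,K$ from Lemma~\ref{lem:away} with $\gamma=1/(4n^2)$. Choose $\eta<\frac14$ with
\[
 \frac{1+\eta}{1-\eta}\le\frac C{C_2},\qquad(1-\eta)^2\ge\frac t{t+1},\qquad\eta K\le1 .
\]
The vector $x=Cz/(1+\eta)$ is a fractional matching. Call $\Pi$ \emph{heavy} if $\pi_x(\Pi)>C-\gamma$. By Lemma~\ref{lem:plane}, each line of a heavy plane has $x$-weight at least $\frac1t-\gamma$, while any other set meeting the plane has $x$-weight at most $t\gamma$. So heavy planes are thick and pairwise vertex-disjoint, and they satisfy $s_z(\Pi)\le t\gamma\le\frac1{2n}$.

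Delete the lines of the heavy planes and apply Lemma~\ref{lem:away}. Thin the resulting matching to a matching $M_0$ with marginals $z_a/(1-\eta)$. Retain each member of $M_0$ independently with probability $1-\eta$ to obtain $M_1$.

Fix a heavy plane $\Pi$ and put $s=s_z(\Pi)$. Let $Z$ count its points covered by $M_0$, so $\EE Z=s/(1-\eta)$. No single remaining set blocks $\Pi$. Hence the probability $b$ that the union of $M_1$ blocks $\Pi$ satisfies both $b\le Ks^2$ and
\[
 b\le(1-\eta)^2\,\PP(Z=t)+\PP(Z>t)\le\frac{(1-\eta)^2}t\EE Z=\frac{(1-\eta)s}t .
\]
By~\eqref{eq:adm}, $b\le1-\pi_z(\Pi)$.

If $M_1$ meets $\Pi$ without blocking it, add the first line that $M_1$ misses. This adds $\ell$ with some probability $r_\ell\le s\le z_\ell$. Moreover, $\sum_\ell(z_\ell-r_\ell)\le1-b-\sum_\ell r_\ell$, which is the probability that $M_1$ misses $\Pi$. On that event we can therefore add at most one random line so that each $\ell$ has total probability $z_\ell$. Doing this at all heavy planes is a local rule on the union of $M_1$ and their lines.
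\end{proof}

From now on, \emph{admissible} means $\eta$-admissible for this $\eta$.

\section{Matchings in hypergraphs of small codegree}\label{s:nibble}

A hypergraph is \emph{bipartite} with sides $A,B$ if each edge has exactly one vertex in $A$ and at least one in $B$. The next lemma is a version of the R\"odl nibble, close to results in~\cite{DP,EGJ,Kahn}. We prove it because we need weights and test sets with no bound on the number of vertices.

\begin{lemma}\label{lem:nibble}
Fix $r\ge2$ and $0<\beta<1$, put $\sigma=\beta/(20r)$, and let $\Delta$ be large. Let $G$ be bipartite, of rank at most $r$ and maximum degree at most $\Delta^2$. Suppose that a weighting $z$ has $d_z(a)=1$ on $A$, $d_z(b)\le1-\Delta^{-\sigma}$ on $B$, and $d_z(uv)\le\Delta^{-\beta}$ for all $u\ne v$. Let test sets $T\subseteq B$ of size at most $\Delta$ be given, with each vertex in at most $\Delta^2$ of them. Then some matching covers $A$ and covers at least $\sum_{b\in T}d_z(b)-\Delta^{1-\sigma}$ vertices of each $T$.
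\end{lemma}

\begin{proof}
Put $\theta=\Delta^{-\beta/10}$. At the start of a round, suppose that the current weighted degrees $d(\cdot)$ equal $1$ on $A$, are at most $\rho\le1-\Delta^{-\sigma}$ on $B$, and are at most $\theta^5$ on pairs. Activate each edge $g$ with probability $\theta z_g$, and accept the activated edges that meet no other activated edge. They form a local matching by Lemma~\ref{lem:local}(i). A vertex $v$ is covered with probability $\theta d(v)+O(\theta^2)$, and two given vertices are both covered with probability $O(\theta^2)$. Put
\[
 \tilde z_g=z_g\Bigl(1+\theta\sum_{b\in g\cap B}d(b)\Bigr),\qquad
 Y_v=\sum_{g\ni v}\tilde z_g\,\ind[\text{no vertex of }g\setminus\{v\}\text{ is covered}].
\]
Then $\EE Y_v=d^*(v)+O(\theta^2)$, where $d^*(v)=d(v)(1-\theta+\theta d(v))$. For a test set $T$, sum over its remaining vertices the value $1$ if $b$ is covered and $d^*(b)$ otherwise. This sum has mean $\sum_{b\in T}d(b)+O(\theta^2\Delta)$.

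Lemma~\ref{lem:local}(iii) applies to $Y_v$ with $h_u=2d(uv)$ for $u\ne v$, so that $\sum h_u^2=O(\theta^5)$. It applies to the test sums with $h_b\le1$ on $T$. Deviations of $\theta^2$ and $\theta^2\Delta$, respectively, are therefore negligible, and we fix an outcome without them. Delete the covered vertices, and give each remaining edge $g$ the weight $\tilde z_g/Y_a$, where $a$ is its vertex in $A$. The degrees on $A$ are again $1$, and each $b\in B$ has degree $d^*(b)+O(\theta^2)$.

As long as $\rho\ge\frac1{8r}$, we may thus replace $\rho$ by $\rho-\theta\rho(1-\rho)/2$. This multiplies $\rho/(1-\rho)$ by at most $1-\theta/3$, so $\rho<\frac1{8r}$ after at most $4\sigma\theta^{-1}\log\Delta$ rounds. Weights grow by a factor at most $1+r\theta$ per round, and so by at most $\Delta^{\beta/2}$ in all. This maintains the bound on pairs. For each $T$, the number of covered vertices plus the total degree of the uncovered ones falls by $O(\theta\Delta\log\Delta)$ in all.

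Finally, let each uncovered $a\in A$ independently choose an edge according to the current weights. A bad event is the choice of two given intersecting edges. The bad events involving a given $a$ have total probability at most $r\rho\le\frac18$, so Lemma~\ref{lem:lll} completes the matching.

To obtain the bound on test sets, postpone this last step until $\rho\le\Delta^{-\sigma}/2$. The same recursion for $\rho$ remains valid, since $\theta=o(\Delta^{-\sigma})$. It takes at most $7\sigma\theta^{-1}\log\Delta$ rounds in total, and the weights still grow by at most $\Delta^{7r\sigma}\le\Delta^{\beta/2}$. The uncovered vertices of $T$ then have total degree at most $\Delta^{1-\sigma}/2$, and the bound follows.
\end{proof}

\section{Splitting edges into parts}\label{s:parts}

\begin{proposition}\label{prop:main}
For $k\ge t\ge2$ there is $0<\alpha<10^{-3}$ such that the following holds for large $\Delta$. Let $G$ be bipartite with sides $A,B$, of rank at most $k+1$ and maximum degree at most $\Delta^2$. Let $z$ be a weighting such that
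\begin{enumerate}
\item $1+\Delta^{-\alpha}\le d_z(a)\le1+3\Delta^{-\alpha}$ for every $a\in A$;
\item $d_z(U)\le\Delta^{-1/200}$ if $U=\{a,b\}$ with $a\in A$ and $b\in B$, or if $U\subseteq B$ and $|U|=t+1$;
\item the induced weighting of the sets $g\cap B$ is admissible.
\end{enumerate}
Then $G$ has a matching $M$ covering $A$.

More precisely, there is a local random matching $S$, consisting of subsets of the sets $g\cap B$, with $\PP(b\in\bigcup S)\le d_z(b)+o(1)$ and the following property. Let a negligible family of events about $S$ be given. Let test families $T$ also be given, each consisting of at most $\Delta$ sets $\ell\subseteq B$ with $|\ell|=t$ and $d_z(\ell)\ge\frac1{2n}$, with each $\ell$ in at most $\Delta^2$ of them. Then there are an outcome $S$ avoiding these events and a matching $M$ covering $A$ such that $M$ lies inside $A\cup\bigcup S$, and each $T$ has at least
\[
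 \sum_{\ell\in T}d_z(\ell)-O(\Delta^{1-\alpha})
\]
pairwise disjoint members that are contained in edges of $M$.
\end{proposition}

\begin{proof}
\emph{The parts.}
Put $r=\binom k2+1$, $\beta_{r+1}=\frac1{200}$, $\beta_i=\beta_{i+1}/(6k^2)$, and $\beta=\beta_1$. The \emph{level} of an edge $g$ is the least $i\le r$ such that no pair in $g\cap B$ has $\Delta^{-\beta_{i+1}}\le d_z(uv)<\Delta^{-\beta_i}$. Let $\Gamma_i$ be the graph on $B$ joining the pairs with $d_z(uv)\ge\Delta^{-\beta_i}$. Its maximum degree is at most $k\Delta^{\beta_i}$. For $g$ of level $i$, let $\cP(g)$ consist of the vertex sets of the components of $\Gamma_i[g\cap B]$. These are the \emph{parts} of $g$.

For a part $p$, let $w_p$ be the total weight of the edges with $p\in\cP(g)$. Let $\nu_p=\Delta^{-2k\beta_i}$, where $i$ is the least level of such an edge. A vertex lies in $O(\Delta^{(k-1)\beta_i})$ connected sets of $\Gamma_i$ of size at most $k$. Hence $\sum_{p\ni b}\nu_p\le\Delta^{-2\beta}$ for all $b$.

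Let $\ell\subseteq B$ be a $t$-set with $d_z(\ell)\ge\frac1{2n}$. It is a clique in every $\Gamma_i$, so an edge containing $\ell$ has a part containing $\ell$. That part is larger than $\ell$ only if the edge contains a $\Gamma_r$-neighbor of $\ell$ outside $\ell$. By (ii),
\begin{equation}\label{eq:linepart}
 w_\ell\ge d_z(\ell)-tk\Delta^{\beta_r-1/200}\ge d_z(\ell)-\Delta^{-\beta}.
\end{equation}
Restrict $w$ to the parts of size at most $t$. A plane thick for this restriction is thick for $z$, and no edge splits one of its lines. Thus $\pi_w(\Pi)\le\pi_z(\Pi)$ and $s_w(\Pi)\le s_z(\Pi)$, and the restriction is admissible.

\smallskip\emph{Selecting parts.}
Let $S_0$ be the matching given by Proposition~\ref{prop:local} for this restriction. Independently propose each part $p$ with probability $\nu_p$, and let $S_1$ consist of the proposals meeting no other proposal. Let $S$ consist of $S_1$ and the members of $S_0$ disjoint from $\bigcup S_1$. This matching is local by Lemma~\ref{lem:local}. Parts of size greater than $t$ have $w_p\le\nu_p/2$ by (ii). Consequently every part satisfies
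\begin{equation}\label{eq:marg}
 \max\{(1-\Delta^{-\beta})w_p,\ \nu_p/2\}\le\PP(p\in S)\le w_p+\nu_p .
\end{equation}
This gives the bound on $\PP(b\in\bigcup S)$. For $g$ of level $i$, we also have
\[
 q_g:=\PP(\cP(g)\subseteq S)\ge\PP(\cP(g)\subseteq S_1)\ge\tfrac12\Delta^{-\beta_{i+1}/3}.
\]

\smallskip\emph{The auxiliary hypergraph.}
Put $g'=(g\cap A)\cup\cP(g)$. Let $G'$ be the bipartite hypergraph with sides $A,S$ whose edges are the sets $g'$ with $\cP(g)\subseteq S$, weighted by $z_g/q_g$. If $u$ is a part or a vertex of $A$, define
\[
 W_u=\sum_{g:\,u\in g'}\frac{z_g}{q_g}\ind[\cP(g)\setminus\{u\}\subseteq S],\qquad
 h_p=\sum_{g:\,u,p\in g'}\frac{z_g}{q_g}\quad(p\ne u).
\]
By (ii) and the definition of levels, the edges of level $i$ contribute $O(\Delta^{-2\beta_{i+1}/3})$ to each $h_p$. They contribute $O(\Delta^{\beta_{i+1}/3})$ to $\sum_ph_p$. Hence
\[
 \sum_ph_p^2=O\Bigl(\sum_i\Delta^{-\beta_{i+1}/3}\Bigr)=O(\Delta^{-8\beta}).
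\]
So all pairs in $G'$ have weighted degree at most $\Delta^{-\beta}$. By Lemma~\ref{lem:local}(iii), the events $|W_u-\EE W_u|>\Delta^{-\beta}$ are negligible.

For $a\in A$ we have $\EE W_a=d_z(a)$. For a part $p$ we have $\EE(W_p\mid p\in S)=w_p/\PP(p\in S)$. This differs from $\EE W_p$ by at most $2\Delta^{-\beta}$, by the concentration just proved, since $0\le W_p\le\Delta$ and $\PP(p\in S)\ge1/\Delta$. For each test family, the sum $\sum_{\ell\in T\cap S}w_\ell/\PP(\ell\in S)$ has mean $\sum_{\ell\in T}w_\ell$ and coefficients at most $2$. Deviations of $\Delta^{2/3}$ in these sums are thus negligible too.

Fix $S$ avoiding all these events and the given ones. Divide the weight of each edge of $G'$ by $W_a$, where $a$ is its vertex in $A$. Put $\alpha=\beta/(40(k+1))$. By (i) and~\eqref{eq:marg}, the degrees on $S$ are now at most $1-\Delta^{-2\alpha}$. By (i) and~\eqref{eq:linepart}, the degrees on $T\cap S$ sum to at least $\sum_{\ell\in T}d_z(\ell)-O(\Delta^{1-\alpha})$. Apply Lemma~\ref{lem:nibble} with the test sets $T\cap S$. Since the members of $S$ are disjoint, the resulting matching of $G'$ corresponds to a matching of $G$ with all the required properties.
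\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{s:power}

Put $\eta_0=\eta/2$ and $q_0=(1-\eta_0)C\Delta+\eta_0\pi(H)$. Take $\alpha$ from Proposition~\ref{prop:main}, and let all lists have size $\lceil(1+\Delta^{-\alpha})q_0\rceil$. Let $A=E(H)$, and let $B$ consist of the pairs $(v,c)$ of a vertex and a color. For each $c\in L(e)$, form the edge $\{e\}\cup(e\times\{c\})$ with weight $1/q_0$.

Condition (i) of Proposition~\ref{prop:main} is clear, and (ii) follows from $t$-simplicity. The degrees on $B$ are at most $\Delta/q_0\le(1+\eta)/C$. A thick plane uses a single color, and so
\[
 \pi_z(\Pi)+\frac{1-\eta_0}t\,s_z(\Pi)
 =\eta_0\pi_z(\Pi)+\frac{1-\eta_0}t\sum_{b\in V(\Pi)}d_z(b)
 \le\frac{\eta_0\pi(H)+(1-\eta_0)C\Delta}{q_0}=1 .
\]
Thus (iii) holds. A matching covering $A$ is a proper coloring from the lists. Hence $\ch(H)\le q_0+O(\Delta^{1-\alpha})$, and halving $\alpha$ finishes the proof.\qed

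\section{Proof of Theorem~\ref{thm:exact}}\label{s:exact}

Clearly (i) implies (ii). Suppose that (iii) fails, and let $h$ be even. Give each vertex $u$ of $K_{nh+1}$ its own plane, and assign $h$ of the edges at $u$ to each line of that plane. Replace each edge by the union of its two lines and $k-2t$ new vertices. The result is $k$-uniform and $t$-simple, with maximum degree $\Delta=th$. It has the same line graph as $K_{nh+1}$, so its chromatic index is $nh+1=C\Delta+1$. Thus (ii) implies (iii).

If no projective plane of order $t-1$ exists, then $\pi(H)=0$ and Theorem~\ref{thm:power} gives (i). It remains to prove (i) for $k<2t$. Take $\alpha$ from Proposition~\ref{prop:main} with $k+1$ in place of $k$, and put
\[
 q=\lfloor C\Delta\rfloor,\quad\eps=\Delta^{-\alpha/7},\quad\delta=\eps^6,\quad m=\eps q,\quad\mu=\Delta^{-1/100}=o(\eps^7).
\]
Let every list have size $q$.

\subsection{Tight planes}

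Call $\Pi$ \emph{tight} if $\pi_H(\Pi)>(C-\delta)\Delta$. For a line $\ell$ of a tight plane, put $E_\ell=\{e:e\cap V(\Pi)=\ell\}$, and let $E_\Pi=\bigcup_\ell E_\ell$. By $t$-simplicity, at most $2^n$ edges have more than $t$ vertices in $V(\Pi)$. Lemma~\ref{lem:plane} therefore gives
\begin{equation}\label{eq:tight}
 |E_\Pi|\le q,\qquad|E_\ell|=(1+O(\delta))\frac qn,\qquad
 O(\delta\Delta)\text{ edges outside $E_\Pi$ meet }V(\Pi).
\end{equation}
A $t$-set contained in more than $n$ edges of $E_\Pi$ lies in two edges of some $E_\ell$, and so equals $\ell$. By~\eqref{eq:tight}, a line of a tight plane that meets $V(\Pi)$ is thus a line of $\Pi$. It follows that distinct tight planes are vertex-disjoint. Since $k<2t$, the sets $E_\Pi$ are disjoint too.

We call their members \emph{line edges}, and put $e^-=e\setminus\ell$ for $e\in E_\ell$. Then $|e^-|\le t-1$, and
\begin{equation}\label{eq:sparse}
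 \text{each vertex lies in $e^-$ for at most $n$ edges $e\in E_\Pi$.}
\end{equation}
In particular, any other tight plane meets at most $n^2$ edges of $E_\Pi$. Let $F_v$ be the set of line edges $e$ with $v\in e^-$, and let $F_{v,\Pi}$ consist of those meeting $V(\Pi)$. By~\eqref{eq:tight} and~\eqref{eq:sparse}, $|F_{v,\Pi}|=O(\delta\Delta)$ for tight $\Pi$.

For a tight plane $\Pi$, let $\lambda_c$ be the proportion of edges of $E_\Pi$ whose lists contain $c$. Call $\Pi$ \emph{critical} if some $e_0\in E_\Pi$ has
\[
 \sum_{c\in L(e_0)}(1-\lambda_c)\le\eps^4q .
\]
The \emph{common} colors of a critical plane form the set $X_\Pi=\{c:\lambda_c\ge1-\eps\}$. We have $|L(e_0)\setminus X_\Pi|\le\eps^3q$ and $|X_\Pi|\le q/(1-\eps)$. Put
\[
 j=j_\Pi=\max\{q-|X_\Pi|,0\}\le\eps^3q .
\]
For each $e\in E_\Pi$, fix $L^*(e)\subseteq L(e)\setminus X_\Pi$ of size $j$. Call $e$ \emph{typical} if $|L(e)\cap X_\Pi|\ge(1-2\eps^2)q$. The sum defining criticality is the average of $|L(e_0)\setminus L(e)|$ over $E_\Pi$, so all but $\eps^2q$ edges of $E_\Pi$ are typical.

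\subsection{Deferring edges and assigning weights}

At each critical plane, independently \emph{defer} each typical edge with probability $\eps$, and \emph{reserve} each common color with probability $\eps/2$. Let $D_\Pi$ be the set of deferred edges, let $D_\ell=D_\Pi\cap E_\ell$, and let $P_\Pi$ be the set of reserved colors. Define weights $y(e,c)$ as follows, with all unspecified weights zero.
\begin{itemize}
\item If $e$ is not a line edge, $y(e,\cdot)$ is the uniform distribution on $L(e)$.
\item If $e\in E_\Pi$ and $\Pi$ is not critical, $y(e,\cdot)$ is the distribution on $L(e)$ proportional to $1+\eps(1-\lambda_c)$.
\item If $e\in E_\Pi\setminus D_\Pi$ and $\Pi$ is critical, $y(e,\cdot)$ is uniform on $L(e)\setminus(L^*(e)\cup P_\Pi)$.
\item If $e\in D_\Pi$, then $y(e,c)=1/|D_\Pi|$ for $c\in L^*(e)$.
\end{itemize}
Write $y(F,c)=\sum_{e\in F}y(e,c)$.

We shall monitor three kinds of sets of pairs $(\Pi',c)$, always restricted to critical $\Pi'$ and $c\in X_{\Pi'}$.
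\begin{enumerate}[label=(T\arabic*)]
\item For fixed $v,c$: the pairs with $v\in f^-$ for some $f\in D_{\Pi'}$.
\item For fixed critical $\Pi$ and $c$: the pairs with $V(\Pi')\cap e^-\ne\emptyset$ for some $e\in D_\Pi$.
\item For fixed critical $\Pi\ne\Pi'$ such that $\Pi'$ meets an edge of $E_\Pi$: the pairs with $c\in P_\Pi$.
\end{enumerate}

Each count used below is a sum of $O(\Delta)$ independent indicators, so deviations of $\Delta^{2/3}$ are negligible. We can therefore fix the choices so that the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item $|D_\ell|=(1+O(\eps^2))m/n$ and $|P_\Pi|=(\frac12+O(\eps))m$. Each deferred edge has at least $m/3$ reserved colors in its list. Each common color is missing from the lists of $O(\eps m)$ edges of $D_\Pi$.
\item Each monitored set has $O(m)$ pairs, of which $O(\eps m)$ have $c\in P_{\Pi'}$.
\item $y(F,c)\le(1+O(\eps))|F|/q+O(\Delta^{-1/4})$ whenever $F$ is one of the sets $E_\ell$, $F_v$, $F_{v,\Pi}$.
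\item $y(E_\Pi,c)\le1-\Omega(\eps^5)$ for every tight $\Pi$ and every $c$. If $\Pi$ is critical and $c\in X_\Pi\setminus P_\Pi$, then $y(E_\ell,c)\ge(1-O(\eps))/n$ for every line $\ell$.
\end{enumerate}
For (W3), a pair with $c\in L^*(e)$ has weight $(1+O(\eps^2))/m$ with probability at most $\eps$, and weight zero otherwise. Every other pair has weight at most $(1+\eps)/q$.

For (W4), a noncritical plane has $y(E_\Pi,c)\le\lambda_c(1+\eps(1-\lambda_c))/(1+\eps^5)\le1/(1+\eps^5)$. At a critical plane, the nonzero weights of undeferred edges lie between $1/q$ and $(1+\eps/2+O(\eps^2))/q$. Since an $\eps$-proportion of the typical edges is deferred, $y(E_\Pi,c)\le1-\eps/2+O(\eps^2)$ for $c\in X_\Pi$. For $c\notin X_\Pi$ the same estimates give $y(E_\Pi,c)\le\lambda_c+O(\eps^2)\le1-\eps/2$. The lower bound follows from $\lambda_c\ge1-\eps$.

\subsection{Forcing the use of uncommon colors}

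We now arrange that $j_\Pi$ edges of each $D_\Pi$ will receive colors outside $X_\Pi$. Let $\Pi$ be critical with $j\ge1$, so that $\sum_cy(D_\Pi,c)=j$. Call $c$ \emph{large} for $\Pi$ if $y(D_\Pi,c)\ge\mu^2j$, and \emph{small} otherwise. There are at most $\mu^{-2}$ large colors, and none is common. Other planes have no large colors.

Divide the pairs $(e,c)$ with $e\in D_\Pi$ and $c\in L^*(e)$ into \emph{cells}. For each line $\ell$ and large color $c$, the pairs in $D_\ell\times\{c\}$ form a \emph{large cell}. The pairs with small colors form the \emph{small cell}. Discard the large cells of weight below $\mu^3j$, and discard the small cell if its weight is below $\mu j$. Rescale the remaining cells by a factor $1+O(\mu)$ to restore total weight $j$. For every large color $c$, also set $y(e,c)=0$ if $e\in E_\Pi\setminus D_\Pi$, or if $e$ meets $V(\Pi)$ and is not a line edge. Properties (W3) and (W4) persist.

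We sample the cells systematically. Partition $[0,j)$ into intervals, one of length $y(R)$ for each cell $R$, with the large cells of each color consecutive. Choose $\xi_\Pi$ uniformly in $[0,1)$, independently for different planes. The points $\xi_\Pi,\xi_\Pi+1,\dots,\xi_\Pi+j-1$ are the \emph{slots} of $\Pi$. The number of slots in $R$ has mean $y(R)$ and differs from $y(R)$ by less than one.

A slot in the large cell of $\ell$ and $c$ \emph{claims} the elements of $\ell\times\{c\}$. By (W4), each color is claimed by at most one slot of $\Pi$. By (W3), each pair $(v,c)$ is claimed with probability at most $(1+o(1))/C$. For a line edge $e$, the set $e^-\times\{c\}$ is therefore free of claims with probability at least
\begin{equation}\label{eq:room}
 1-\frac{t-1}C-o(1)=\frac1n-o(1).
\end{equation}
Let $\phi(e,c)$ be the indicator of this event divided by its probability. Put $\phi(e,c)=1$ if $e$ is not a line edge. Then $\EE\phi(e,c)=1$ and $\phi(e,c)\le2n$. For each $e$, we have $\phi(e,c)=1$ for all but $k\mu^{-2}$ colors. For $e\in E_\Pi$, the value $\phi(e,c)$ depends only on the variables $\xi_{\Pi'}$ of the planes $\Pi'\ne\Pi$ meeting $e$.

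Define a weighted bipartite hypergraph $G$. Its side $A$ consists of the undeferred edges and the slots. Its side $B$ consists of the pairs $(v,c)$ and the deferred edges. Its edges are the following, whenever their weights are positive.
\begin{itemize}
\item For undeferred $e$, take $\{e\}\cup(e\times\{c\})$, with weight $y(e,c)\phi(e,c)$.
\item For a slot $a$ in a cell $R$ and $(e,c)\in R$, take $\{a,e\}\cup(e^-\times\{c\})$ if $R$ is large, and $\{a,e\}\cup(e\times\{c\})$ if $R$ is small. The weight is $y(e,c)\phi(e,c)/y(R)$.
\end{itemize}
No edge of $G$ contains a claimed element, and different claims are disjoint. A matching covering $A$ therefore properly colors all undeferred edges, together with exactly $j_\Pi$ edges of each $D_\Pi$. The latter receive colors outside $X_\Pi$.

Let $y'(e,c)$ be the total weight of the edges of $G$ that give color $c$ to $e$. For $e\in E_\Pi$ we have $y'(e,c)=y^\circ(e,c)\phi(e,c)$, where $y^\circ(e,c)$ depends only on $\xi_\Pi$ and has mean $y(e,c)$. Every cell has weight at least $\mu^3j$. Hence $y'(e,c)\le\Delta^{-0.95}$, and the same bound holds for $y^\circ(e,c)$ and for the total weight of one deferred edge at one slot.

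Call $(e,c)$ \emph{eligible} if $e\in D_\Pi$, $c\in X_\Pi\cap L(e)$, and $e^-\times\{c\}$ is free of claims.

\begin{lemma}\label{lem:slots}
The variables $\xi_\Pi$ can be fixed so that the following hold.
\begin{enumerate}[label=\textnormal{(Z\arabic*)}]
\item Each vertex of $A$ has weighted degree $1+O(\Delta^{-1/4})$.
\item If $\ell$ is a line of a tight plane for which $c$ is not large, then $y'(E_\ell,c)=y(E_\ell,c)+O(\mu)$.
\item If $\ell$ is a line of a critical plane $\Pi$ and $c\in X_\Pi$, then $D_\ell\times\{c\}$ has $\Omega(m)$ eligible pairs.
\item For all $v$ and $c$, the value $y'(F_v,c)$ is $O(|F_v|/q+\Delta^{-1/4})$, and is also at most $(1+O(\eps))|F_v|/q+O(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the failures are negligible. For an undeferred edge, (Z1) always holds, because only $O(\mu^{-2})$ of its weights were changed. For the rest of (Z1)--(Z3), condition on the variable of the plane concerned. Each of the $O(\Delta)$ other relevant variables affects at most $n^2$ edges of that plane. By bounded differences, the weighted sums are within $\Delta^{-1/4}$ of their means, and the counts are within $\Delta^{2/3}$. The mean in (Z1) is $1$. The mean in (Z2) is $y^\circ(E_\ell,c)$, which differs from $y(E_\ell,c)$ by $O(\mu^2j/(\mu j))=O(\mu)$. The mean in (Z3) is $\Omega(m)$ by (W1) and~\eqref{eq:room}.

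By~\eqref{eq:sparse} and bounded differences, $y^\circ(F_v,c)$ is within $\Delta^{-1/4}$ of $y(F_v,c)$. With (W3) and $\phi\le2n$, this gives the first bound in (Z4).

For the second, let $\mathcal Q$ consist of the tight planes with $|F_{v,\Pi}|\ge\Delta^{1/2}$, so that $|\mathcal Q|\le k\Delta^{1/2}$. By~\eqref{eq:sparse}, the line edges of these planes contribute $O(\Delta^{-0.45})$ to $y'(F_v,c)$. Let $Y$ be the contribution of the other edges, and first expose the variables of the planes in $\mathcal Q$. The conditional mean of $Y$ is the sum of the terms $y(e,c)\,\EE(\phi(e,c)\mid\xi_\Pi:\Pi\in\mathcal Q)$. Changing one $\xi_\Pi$ changes it by at most $2n\,y(F_{v,\Pi},c)=O(\delta)$, and these bounds sum to $O(1)$. So it exceeds $y(F_v,c)+\eps^2$ with probability at most $\exp(-\Omega(\eps^{-2}))$. Each remaining variable changes $Y$ by at most $|F_{v,\Pi}|\Delta^{-0.95}$. The squares of these bounds sum to $O(\Delta^{-0.4})$, so a further deviation of $\eps^2$ is negligible.
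\end{proof}

\subsection{Coloring the undeferred edges}

Multiply all weights of $G$ by $1+2\eps^7=1+2\Delta^{-\alpha}$, and call the result $z$. We verify the hypotheses of Proposition~\ref{prop:main}. The maximum degree is at most $\Delta^2$, and (i) follows from (Z1). A slot in a small cell has weight $O(\mu)$ in each color. Together with~\eqref{eq:sparse}, $t$-simplicity, and the bounds $\Delta^{-0.95}$ above, this gives (ii).

A deferred edge has weighted degree $O(j/m+\mu^{-3}/m)=o(1)$. If $\Pi$ is tight, the edges outside $E_\Pi$ contribute $O(\delta)$ to the degrees on $V(\Pi)\times\{c\}$, by~\eqref{eq:tight} and (Z4). The edges in $E_\Pi$ contribute nothing there if $c$ is large for $\Pi$. Hence (W3), (Z2), and (Z4) give
\begin{equation}\label{eq:load}
 d_z((v,c))\le(1+O(\eps))/C\qquad\text{for all }v,c.
\end{equation}

A thick plane for $z$ is the copy, in a single color $c$, of a plane $\Pi$ in $H$. If $\Pi$ is tight, then $\pi_z\le1-\Omega(\eps^5)$ and $s_z=O(\delta)$, so~\eqref{eq:adm} holds.

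Otherwise $\pi_H(\Pi)=(C-\delta')\Delta$ with $\delta'\ge\delta$. If a line of $\Pi$ met a tight plane $\Pi'$, then thickness would place it in more than $n$ edges of $E_{\Pi'}$, making it a line of $\Pi'$. Thus $\Pi$ is disjoint from every tight plane. Since $k<2t$, no line edge contains a line of $\Pi$. It follows that
\[
 \pi_z\le1-\delta'/C+O(\eps^7).
\]
Apart from $t$ incidences for each edge containing a line, $H$ has at most $t\delta'\Delta$ incidences with $V(\Pi)$. By (Z4),
\[
 s_z\le(1+O(\eps))t\delta'/C+O(\eps^2)\qquad\text{and}\qquad s_z=O(\delta').
\]
If $\delta'\ge\eps$, the first bound gives~\eqref{eq:adm}. If $\delta'<\eps$, the second gives $s_z^2/\eta=o(\delta')$, and~\eqref{eq:adm} again follows. This proves (iii).

Let $S$ be the random matching in Proposition~\ref{prop:main}. An eligible pair $(e,c)$ is \emph{clear} if $e^-\times\{c\}$ misses $\bigcup S$. By~\eqref{eq:load}, this has probability at least $\frac1n-o(1)$, as in~\eqref{eq:room}. Let $F$ be a set of eligible pairs of one plane. By~\eqref{eq:sparse} and Lemma~\ref{lem:local}(iii), at least $|F|/(2n)$ of them are clear, except with probability $2\exp(-\Omega(|F|))$. We require this when $F$ is the set of eligible pairs in
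\begin{equation}\label{eq:clear}
 D_\ell\times\{c\},\qquad\{e\}\times P_\Pi,\qquad\text{or}\qquad Y\times Z .
\end{equation}
Here $c\in X_\Pi$, $e\in D_\Pi$, $Y\subseteq D_\Pi$, and $Z\subseteq X_\Pi$, and in the last case we assume that $|F|\ge\Delta^{3/2}$. In the first two cases $|F|=\Omega(m)$, by (Z3) and (W1). There are only $2^{O(\Delta)}$ choices of $Y,Z$. The failures, combined into one event for each plane, are therefore negligible.

For each monitored set, take as a test family the lines $\ell\times\{c\}$ of its pairs $(\Pi',c)$ with $c\notin P_{\Pi'}$. By (W4) and (Z2), each of these has weighted degree at least $(1-O(\eps))/n$. Apply Proposition~\ref{prop:main} and fix the resulting partial coloring. If $(e,c)$ is clear, then no edge of color $c$ meets $e^-$.

Call $c\in X_\Pi$ \emph{open} at $\Pi$ if the union of the edges of color $c$ does not block $\Pi$. Any two lines of a plane meet, so the tests and (W2) show that
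\begin{equation}\label{eq:open}
 \text{each monitored set has $O(\eps m)$ pairs $(\Pi',c)$ with $c$ open at $\Pi'$.}
\end{equation}

\subsection{Coloring the remaining edges}

A critical plane $\Pi$ has $N=|D_\Pi|-j_\Pi=(1+o(1))m$ uncolored edges. A common color that is not open uses at least $t$ incidences with $V(\Pi)$, and it appears on no edge of $D_\Pi$. There are thus at most
\[
 \Bigl\lfloor\frac{n\Delta-t|D_\Pi|}t\Bigr\rfloor=q-|D_\Pi|
\]
such colors, and at least $|X_\Pi|-q+|D_\Pi|\ge N$ colors are open. Choose a set $O_\Pi$ of exactly $N$ open colors that includes all open reserved colors. By~\eqref{eq:tight}, only $o(m)$ colors in $O_\Pi\cup P_\Pi$ appear on edges meeting $V(\Pi)$.

Call $(e,c)$ \emph{usable} if $e\in D_\Pi$ is uncolored, $c\in O_\Pi\cap L(e)$, no edge of color $c$ meets $e$, and $c$ is open at no other critical plane meeting $e$. The usable pairs of $\Pi$ form a bipartite graph $G_\Pi$ with $N$ vertices on each side. It has the following properties.
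\begin{enumerate}[label=(\alph*)]
\item Each uncolored edge has degree $\Omega(m)$. Indeed, it is in $\Omega(m)$ clear pairs with reserved colors. All but $o(m)$ of these are usable, by~\eqref{eq:open} for (T3).
\item Each color $c\in O_\Pi$ has degree $\Omega(m)$. Indeed, some line $\ell$ meets no edge of color $c$, and $D_\ell\times\{c\}$ has $\Omega(m)$ clear pairs. All but $j_\Pi+O(\eps m)$ of these are usable, by~\eqref{eq:sparse} and~\eqref{eq:open} for (T2).
\item Any sets $Y,Z$ of size $\Omega(m)$ on opposite sides span $\Omega(m^2)$ usable pairs. Indeed, by (W1), and since each edge has only $k\mu^{-2}$ colors affected by claims, all but $o(m^2)$ pairs of $Y\times Z$ are eligible. So $\Omega(m^2)$ are clear by~\eqref{eq:clear}. As in (b), all but $o(m^2)$ of these are usable.
\end{enumerate}

Usable pairs $(e,c)$ and $(f,c)$ of different planes \emph{conflict} if $e\cap f\ne\emptyset$. By usability, neither edge meets the plane of the other, so $e^-\cap f^-\ne\emptyset$. By~\eqref{eq:sparse} and~\eqref{eq:open} for (T1), each usable pair has $O(\eps m)$ conflicts, of which at most $kn$ are in any one plane.

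Sample the usable pairs independently with probability $p=\eps^{-1/2}/m$. A pair is \emph{spoiled} if it conflicts with a sampled pair. The pairs at a given vertex of $G_\Pi$ conflict with $O(\eps m^2)$ pairs in total. By Chernoff's bound, except with probability $\exp(-\Delta^{\Omega(1)})$, every vertex of $G_\Pi$ is in $O(\eps^{1/2}m)$ spoiled pairs. Condition on samples at the other planes for which this holds, and delete the spoiled pairs from $G_\Pi$. Properties (a)--(c) persist. Say the minimum degree is at least $2\kappa m$, where $\kappa>0$ is a constant.

Let $Y,Z$ lie on opposite sides with $|Y|+|Z|=N+1$, and put $i=\min\{|Y|,|Z|\}$. If $i\le\kappa m$, then each vertex of the smaller set has at least $\kappa m$ neighbors in the larger one. Otherwise (c) applies. In either case, $Y$ and $Z$ span $\Omega(im)$ pairs. By Hall's theorem, the probability that the sampled pairs of $G_\Pi$ contain no perfect matching is at most
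\[
 \sum_{i\ge1}2N^{2i}\exp(-\Omega(pim))=\exp(-\Omega(\eps^{-1/2})).
\]

These failures form a negligible family. Hence there is an outcome in which every critical plane has a perfect matching of sampled, unspoiled pairs. No two of the chosen pairs conflict, so they complete a proper coloring of $H$ from its lists. Thus $\ch(H)\le q\le C\Delta$.\qed

\end{document}
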